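\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,tikz,hyperref}

\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\jag}{\mathrm{jag}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The expected jaggedness of order ideals, by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan, Haddadan, Hopkins, and Moci found the expected jaggedness of a subshape of a connected skew Young diagram under an arbitrary toggle-symmetric distribution. Their proof constructs a signed placement of ``rook'' statistics on the diagram. We give a shorter proof of the full theorem, with no rooks and no placement. It consists of adding up the increments of one affine function over the north steps of a lattice path.
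\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Walk across an $a\times b$ grid from its southwest vertex to its northeast vertex, by north and east steps. Suppose that each north step gains $1/a$ in elevation and each east step loses $1/b$, so that the walk starts and ends at elevation $0$. Whatever the route, the total climb is $1$. Hence the elevations of the peaks, minus the elevations of the valleys, add up to $1$.

Now let the route be random, and suppose that for each box of the grid, a peak at its northwest vertex is exactly as likely as a valley at its southeast vertex. These two vertices differ in elevation by $1/a+1/b$. Therefore $1/a+1/b$ times the expected number of peaks is $1$, and the expected number of turns is $2ab/(a+b)$.

The aim of this note is to show that the same argument proves the main theorem of Chan, Haddadan, Hopkins, and Moci in full.

\begin{thm}[{\cite[Theorems 1.2 and 3.4]{CHHM}}]\label{thm:intro}
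If $\sigma$ is a connected skew shape with $a$ rows and $b$ columns, then every toggle-symmetric distribution $\mu$ on its subshapes satisfies
\[
\EE_\mu(\jag)=\frac{2ab}{a+b}\Bigl(1+\sum_{c\in C(\sigma)}\delta(c)\,\PP_\mu(c)\Bigr).
\]
\end{thm}

\noindent In this formula, whose terms are defined in Sections~\ref{sec:toggle} and~\ref{sec:exp}:
\begin{itemize}
\item $\jag$ counts the boxes of $\sigma$ that can be added to or removed from a subshape;
\item $C(\sigma)$ is the set of outward corners of $\sigma$, and $\PP_\mu(c)$ is the chance that the lattice path of the subshape uses both steps of $c$;
\item the displacement $\delta(c)$ is, up to sign, the elevation of $c$.
\end{itemize}

The case of the distribution defined by standard Young tableaux is due, in a different form, to Chan, L\'opez Mart\'in, Pflueger, and Teixidor i Bigas \cite{CLPT}, who used a recursion from row to row. The general proof in \cite{CHHM} attaches to every box a \emph{rook}, which is a signed sum of toggle indicators over four regions. It evaluates the expectation of a rook in two ways, constructs an integer combination of rooks with prescribed row and column totals, and then computes the weight that this combination gives to each corner. Rooks have remained the standard tool: see the account in \cite{Hop}, the streamlined treatment of rectangles and other special posets in \cite{DHPP}, and the more recent \cite{ADM}. Rush \cite{Rush} gave a proof for minuscule posets using roots and weights, but the only skew shapes it covers are rectangles.

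The proof below omits all four steps of the rook argument and quotes no outside result. The correction terms need no separate computation, since they are the contributions of the peaks and valleys whose box lies outside $\sigma$.

Its ingredients have precedents. Our Lemma~\ref{lem:climb} is a form of the classical relation between the addable and removable corners of a Young diagram, which is familiar from Kerov's interlacing coordinates for anisotropic diagrams \cite{Ker}. Cancellation between successive turns of a path also underlies \cite[Lemma 3.6]{CHHM} and the rook identities of \cite{DHPP}. Linear weights that differ by a constant between toggling in and toggling out appear in \cite[\S3]{Rush}. What we add is the observation that the corner relation, applied once to the elevation, already gives Theorem~\ref{thm:intro}. The exact connection with rooks is explained in \S\ref{ssec:rooks}.

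\begin{example}
Take $\sigma=(3,2)/(1)$, so that $a=2$ and $b=3$. Two of its eight lattice paths are drawn below, with six times the elevation written at each turn. The alternating sum is $6$ in both cases.
\begin{center}
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\draw (1,-1) grid (3,0); \draw (0,-2) grid (2,-1);
\draw[red,ultra thick] (0,-2)--(1,-2)--(1,-1)--(2,-1)--(2,0)--(3,0);
\node[below right] at (1,-2) {$-2$};
\node[above left] at (1,-1) {$1$};
\node[below right] at (2,-1) {$-1$};
\node[above left] at (2,0) {$2$};
\node at (1.5,-3) {$(1+2)-(-2-1)=6$};
\end{scope}
\begin{scope}[shift={(6,0)}]
\draw (1,-1) grid (3,0); \draw (0,-2) grid (2,-1);
\draw[red,ultra thick] (0,-2)--(2,-2)--(2,-1)--(3,-1)--(3,0);
\node[below right] at (2,-2) {$-4$};
\node[above left] at (2,-1) {$-1$};
\node[below right] at (3,-1) {$-3$};
\node at (1.5,-3) {$(-1)-(-4-3)=6$};
\end{scope}
\end{tikzpicture}
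\end{center}
Each turn on the left goes around a box of $\sigma$, while the peak on the right is an outward corner. The shape has two outward corners. Each has displacement $1/6$ and is used by exactly one path. For the uniform distribution the theorem therefore predicts $\frac{12}{5}\bigl(1+2\cdot\frac16\cdot\frac18\bigr)=\frac52$. This is indeed the mean of the eight jaggedness values $2,2,2,2,2,3,3,4$.
\end{example}

\section{Toggle-symmetric distributions}\label{sec:toggle}

We follow the terminology of \cite{CHHM}. Let $P$ be a finite poset and $\J(P)$ its set of order ideals. For $p\in P$ and $I\in\J(P)$, put $\T_p^+(I)=1$ if $p$ is minimal in $P\setminus I$, and put $\T_p^-(I)=1$ if $p$ is maximal in $I$. Both functions are $0$ otherwise. In these two situations we say that $p$ can be \emph{toggled in} and \emph{toggled out}, respectively.

\begin{definition}
\emph{Jaggedness} is the function $\jag=\sum_{p\in P}(\T_p^++\T_p^-)$ on $\J(P)$. A probability distribution $\mu$ on $\J(P)$ is \emph{toggle-symmetric} when $\EE_\mu(\T_p^+)=\EE_\mu(\T_p^-)$ for all $p\in P$.
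\end{definition}

The uniform distribution is one example, because $I\mapsto I\cup\{p\}$ is a bijection from the ideals with $\T_p^+=1$ to those with $\T_p^-=1$. Many others are given in \cite[\S2]{CHHM}. Our proof uses only the definition.

\section{The expected jaggedness in skew shapes}\label{sec:exp}

Let $\sigma=\lambda/\nu$ be a connected skew shape with $a$ rows and $b$ columns, drawn in English notation, with $\nu\subseteq\lambda$ inside the $a\times b$ rectangle. Lattice points have matrix coordinates, from $(0,0)$ in the northwest to $(a,b)$ in the southeast. The box $[i,j]$ has northwest vertex $(i-1,j-1)$ and southeast vertex $(i,j)$, and we write $\T^\pm_{ij}$ for its toggle indicators. Boxes are ordered componentwise. The order ideals of $\sigma$, or \emph{subshapes}, are then the shapes $\rho/\nu$ with $\nu\subseteq\rho\subseteq\lambda$.

We identify a partition $\rho$ in the rectangle with its southeast border, a lattice path from $(a,0)$ to $(0,b)$ with north steps $(-1,0)$ and east steps $(0,1)$. A \emph{peak} is a north step followed by an east step, and a \emph{valley} is an east step followed by a north step. Each is located at the point where its two steps meet. Thus $\rho$ has a peak at $(i-1,j-1)$ exactly when the box $[i,j]$ of the rectangle can be added to the partition $\rho$. It has a valley at $(i,j)$ exactly when $[i,j]$ can be removed from the partition $\rho$.

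The boundary of $\sigma$ consists of the paths $\nu$ and $\lambda$, which by connectedness meet only at their endpoints. An \emph{outward corner} is a turn of this boundary whose two steps are not sides of one box of $\sigma$. So the set $C(\sigma)$ of outward corners consists of the valleys of $\nu$, called \emph{northwest corners}, and the peaks of $\lambda$, called \emph{southeast corners}. Put $\chi_c(\rho)=1$ if the path $\rho$ contains both steps of $c$, and $\chi_c(\rho)=0$ otherwise. Set $\PP_\mu(c)=\EE_\mu(\chi_c)$.

\begin{definition}
The \emph{elevation} of the point $(i,j)$ is
\[
h(i,j)=1-\frac ia-\frac jb.
\]
The \emph{displacement} of an outward corner $c$ is $\delta(c)=h(c)$ if $c$ is a northwest corner, and $\delta(c)=-h(c)$ if $c$ is a southeast corner. This is the coordinate formula of \cite[Definition 3.3]{CHHM}.
\end{definition}

The proof of Theorem~\ref{thm:intro} rests on one lemma.

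\begin{lemma}\label{lem:climb}
Every lattice path from $(a,0)$ to $(0,b)$ satisfies
\begin{equation}\label{eq:climb}
\sum_{\text{peaks }x}h(x)-\sum_{\text{valleys }y}h(y)=1.
\end{equation}
\end{lemma}

\begin{proof}
The path has $a$ north steps and each raises $h$ by $1/a$, for a total rise of $1$. Group these steps into maximal runs, each contributing the elevation of its top minus that of its bottom. The tops are the peaks and possibly $(0,b)$. The bottoms are the valleys and possibly $(a,0)$. Finally, $h(0,b)=h(a,0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Fix $\nu\subseteq\rho\subseteq\lambda$. We sort the turns of $\rho$ according to whether their box lies in $\sigma$.
\begin{itemize}
\item A peak corresponds to a box $[i,j]$ addable to $\rho$, and this box is not in $\nu$. If it is in $\lambda$, it is a box of $\sigma$ that can be toggled in. If not, it is also addable to $\lambda$, because $\rho\subseteq\lambda$. The peak is then a southeast corner $c$, and it contributes $h(c)=-\delta(c)$ to \eqref{eq:climb}.
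\item A valley corresponds to a box $[i,j]$ removable from $\rho$, and this box is in $\lambda$. If it is not in $\nu$, it is a box of $\sigma$ that can be toggled out. If it is in $\nu$, it is also removable from $\nu$, because $\nu\subseteq\rho$. The valley is then a northwest corner $c$, and it contributes $-h(c)=-\delta(c)$ to \eqref{eq:climb}.
\end{itemize}
Every toggleable box, and every outward corner contained in the path, arises from exactly one turn in this way. So \eqref{eq:climb} says that, as functions on subshapes,
\begin{equation}\label{eq:key}
\sum_{[i,j]\in\sigma}\bigl(h(i-1,j-1)\,\T_{ij}^+-h(i,j)\,\T_{ij}^-\bigr)
=1+\sum_{c\in C(\sigma)}\delta(c)\,\chi_c.
\end{equation}
Take expectations. By toggle-symmetry, $\T_{ij}^+$ and $\T_{ij}^-$ have a common mean $t_{ij}$. Since $h(i-1,j-1)-h(i,j)=1/a+1/b$ for every box, we obtain
\[
\frac{a+b}{ab}\sum_{[i,j]\in\sigma}t_{ij}=1+\sum_{c\in C(\sigma)}\delta(c)\,\PP_\mu(c).
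\]
As $\EE_\mu(\jag)=2\sum_{[i,j]\in\sigma}t_{ij}$, this is the theorem.
\end{proof}

\begin{remark}
Connectedness served only to identify the outward corners with the valleys of $\nu$ and the peaks of $\lambda$. If that is taken as the definition of $C(\sigma)$, the theorem and its proof hold for all $\nu\subseteq\lambda$ inside an $a\times b$ rectangle.
\end{remark}

The proof is now complete. The next two subsections relate it to earlier work.

\subsection{Comparison with rook placements}\label{ssec:rooks}

Lemma~\ref{lem:climb} remains true for every function $h(i,j)=1-u_i-v_j$ with $u_0=v_0=0$ and $u_a=v_b=1$. Indeed, such a function vanishes at both endpoints, and the north step in row $i$ changes it by $u_i-u_{i-1}$. Hence \eqref{eq:key} remains true as well, with $\delta=\pm h$ as before.

For $1\le k\le a$ and $1\le l\le b$, let $h_{kl}$ be the function obtained when $u_i$ is the indicator of $i\ge k$ and $v_j$ is the indicator of $j\ge l$. When $[k,l]\in\sigma$, the left side of \eqref{eq:key} for $h_{kl}$ is exactly the rook $R_{kl}$ of \cite{CHHM}. If an array $(r_{kl})$ has all row sums equal to $b$ and all column sums equal to $a$, then
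\[
\sum_{k,l}r_{kl}\,h_{kl}(i,j)=ab-bi-aj=ab\Bigl(1-\frac ia-\frac jb\Bigr).
\]
So every placement allowed by \cite[Lemma 3.7]{CHHM} produces the same identity, namely $ab$ times \eqref{eq:key} for the elevation. This is why starting from the elevation removes both the construction of a placement and the computation of its corner weights.

\subsection{Connections to antichain cardinality homomesy}

Let $\T_{ij}=\T_{ij}^+-\T_{ij}^-$. The sum $\sum\T_{ij}^-$ counts the maximal boxes of a subshape, and is known as the antichain cardinality statistic. The shape $\sigma$ is \emph{balanced} if all its displacements vanish. Rearranging \eqref{eq:key} gives the following.

\begin{cor}\label{cor:explicit}
On the subshapes of a balanced shape $\sigma$,
\[
\sum_{[i,j]\in\sigma}\T_{ij}^-
=\frac{ab}{a+b}-\sum_{[i,j]\in\sigma}\frac{ab-b(i-1)-a(j-1)}{a+b}\,\T_{ij}.
\]
\end{cor}

That an expansion of this kind exists is a consequence of \cite{CHHM}, as emphasized in \cite{DHPP}. Here the coefficients can be read off directly. For the $2\times2$ square we get $1-\T_{11}-\frac12\T_{12}-\frac12\T_{21}$, in agreement with the example in the introduction of \cite{DHPP}. Striker showed that each $\T_{ij}$ averages to zero on every orbit of rowmotion and of gyration \cite[Lemma 6.2 and Theorem 6.7]{Str}. Thus the antichain cardinality averages to $ab/(a+b)$ on each such orbit. This recovers the homomesy proved in \cite{CHHM}, which for rowmotion on rectangles goes back to Propp and Roby \cite{PR}.

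\section{Open questions}

We end with two directions that we have not pursued.

\begin{enumerate}
\item Rooks are also used for shifted shapes in \cite{Hop}, and for intervals of weak order below skew vexillary permutations in \cite{Hop2}. Can a single elevation function replace them there too?
\item Rush's theorem \cite{Rush} covers all minuscule posets but has no boundary terms. Is there an analogue of \eqref{eq:key} for an arbitrary interval in the lattice of order ideals of a minuscule poset, with displacements expressed through roots and weights?
\end{enumerate}

\end{document}
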